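\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Entire graphs of uniformly negative scalar curvature]
{Entire graphs of uniformly\\ negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Heinz, the Gauss curvature of an entire graph in
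$\R^3$ cannot stay below a negative constant. We show that the
corresponding statement for scalar curvature is false in all
sufficiently large dimensions. In large even dimensions the scalar
curvature may even tend to $-\infty$ as fast as desired. The examples
are graphs of pluriharmonic functions. They are constructed from
exponential sums and Gaussian entire functions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An \emph{entire graph} $M^n\subset\R^{n+1}$ is the graph of a smooth
function defined on all of $\R^n$. Let $A$, $H$, and
$\Scal=H^2-|A|^2$ be its second fundamental form, mean curvature, and
scalar curvature. In 1955 Heinz \cite{heinz} proved that
\begin{equation}\label{eq:heinz}
\inf_M|\Scal|=0
\end{equation}
when $n=2$. His estimate for negative curvature preceded Efimov's
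theorem on complete surfaces \cite{efimov}. In higher dimensions,
Chern \cite{chern} showed that $\inf_M|H|=0$, that $\Scal$ has no
positive lower bound, and that the Ricci curvature has no negative
upper bound. These results leave open whether $\Scal$ can have a
negative upper bound, and hence whether \eqref{eq:heinz} holds for
$n\geq3$. Elbert \cite{elbert} ruled out such a bound when $|A|$ is
bounded; see also Hasanis--Vlachos \cite{hasanis-vlachos}. Fontenele
\cite{fontenele} then obtained \eqref{eq:heinz} whenever $H$ is
bounded. We show that \eqref{eq:heinz} fails in general:

\begin{theorem}\label{thm:main}
For every $n\geq2\cdot10^{11}$ there is a harmonic function on $\R^n$
whose graph satisfies $\Scal\leq-1$.
\end{theorem}

In particular, in these dimensions the condition $\Scal\leq-1$ puts no
bound on the radius of a ball over which a graph is defined. Taking
the product of a graph with a line does not change its scalar
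curvature. So Theorem~\ref{thm:main} follows from the next result.

\begin{theorem}\label{thm:holomorphic}
Let $m\geq10^{11}$, and $h\colon\CC^m\to(0,\infty)$ be continuous.
Then there is an entire holomorphic function $F$ on $\CC^m$ such that
the graph of $\re F$ satisfies $\Scal\leq-h$.
\end{theorem}

The dimension bound comes from crude counting, and we have not tried
to optimize it. The method does require many variables, and says
nothing about small $n\geq3$. Nor does it decide whether an entire
graph can have \emph{constant} negative scalar curvature, a question
raised by Alencar--Santos--Zhou \cite{asz}. See \cite{bch} for
estimates of Heinz type in other ambient spaces, and
\cite{smyth-xavier,barreto-fontenele} for the related problem of
Reilly and Yau on complete hypersurfaces of negative Ricci curvature.

The scalar curvature of the graph of $\re F$ is a negative multiple of
the energy density of the map $[1:F']$ into projective space
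(Section~\ref{sec:prelim}). Thus we have to make this density large at
every point. On a compact set we do so by multiplying functions which
work in complementary regions. The first is a sum $\sum e^{kG_j}$,
with $k$ large, in which each $G_j$ depends on only two linear forms
(Section~\ref{sec:sums}). It works wherever few terms compete for the
maximum, that is, away from a thin set. The second is a random entire
function whose Hessian is very large on that set
(Section~\ref{sec:gaussian}). It depends on one variable fewer, which
keeps it from spoiling the first (Section~\ref{sec:compact}). Finally
we add up infinitely many such products, composed with generic linear
projections whose Hessians cannot cancel (Section~\ref{sec:entire}).

The analysis of a sum through its dominant terms is familiar from
tropical geometry \cite{mikhalkin}. The use of localized holomorphic
functions to keep jets away from a given variety goes back to
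Donaldson \cite{donaldson} and Auroux \cite{auroux}. Mohsen
\cite{mohsen} applied it to construct negatively curved complete
intersections. We use a probabilistic form of that idea, with a weight
supplied by optimal transport.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a holomorphic function $F$, we regard $F'$ as a covector and $F''$
as a complex symmetric bilinear form. Norms of tensors are
Hilbert--Schmidt norms, $\alpha^2\coloneqq\alpha\otimes\alpha$, and
$\sv_j(S)$ is the $j^{\mathrm{th}}$ largest singular value of $S$. For
a space $V$ of covectors, $\Sym^2V$ is the span of the forms
$\alpha^2$, $\alpha\in V$.

\subsection{Scalar curvature of pluriharmonic graphs}
For a covector $\alpha$ and a symmetric form $S$, set
$$
|\alpha\wedge S|^2\coloneqq
\sum_{i<j}\sum_l|\alpha_iS_{jl}-\alpha_jS_{il}|^2,
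\qquad
E(\alpha,S)\coloneqq
\frac{\big(|S|^2+|\alpha\wedge S|^2\big)^{1/2}}{1+|\alpha|^2}.
$$
These quantities are unitarily invariant. Taking $\alpha\neq0$ along
the first coordinate, we see that
\begin{equation}\label{eq:wedge}
|\alpha\wedge S|^2=|\alpha|^2\sum_e|S(e,\cdot)|^2,
\end{equation}
where $e$ runs over an orthonormal basis of $\ker\alpha$, and that
\begin{equation}\label{eq:wedge-dist}
\tfrac1{\sqrt2}\,|\alpha|\dist(S,\CC\alpha^2)
\leq|\alpha\wedge S|
\leq|\alpha|\dist(S,\CC\alpha^2)
\leq|\alpha||S|.
\end{equation}

\begin{lemma}\label{lem:scal}
The graph of $\re F$ has scalar curvature $-2E(F',F'')^2$.
\end{lemma}

\begin{proof}
At a given point choose unitary coordinates $z_j$ so that
$F'=(a,0,\dots,0)$ with $a\geq0$. Put $W^2\coloneqq1+a^2$, and write
$F_{11}=b+ic$. In an orthonormal frame, $WA$ is the real Hessian of
$\re F$ with the row and the column of $\re z_1$ each divided by $W$.
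Hence $WH=-a^2b/W^2$, and
$$
W^2|A|^2=
\Big(1+\frac1{W^4}\Big)b^2+\frac{2c^2}{W^2}
+2\Big(1+\frac1{W^2}\Big)\sum_{l>1}|F_{1l}|^2
+2\sum_{j,l>1}|F_{jl}|^2.
$$
Since $1+W^4-a^4=2W^2$, it follows that
$$
\frac{W^4}{2}\big(|A|^2-H^2\big)
=|F''|^2+a^2\sum_{j>1}\sum_l|F_{jl}|^2
=|F''|^2+|F'\wedge F''|^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:E}
The function $E(\alpha,\cdot)$ is a norm, and
$$
E(\alpha,S)\leq|S|,
\qquad
E(\alpha+\beta,S)\geq\frac{E(\alpha,S)}{(1+|\beta|)^3}.
$$
If $|S|\geq\Lambda$ and $|\alpha\wedge S|\geq\Lambda|\alpha|^2$, then
$E(\alpha,S)\geq\Lambda/2$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:wedge-dist}. For the
second, use
$|\alpha\wedge S|\leq|(\alpha+\beta)\wedge S|+|\beta||S|$ and
$1+|\alpha+\beta|^2\leq(1+|\beta|)^2(1+|\alpha|^2)$. For the last
assertion, consider the cases $|\alpha|\leq1$ and $|\alpha|\geq1$.
\end{proof}

\subsection{Generic subspaces}
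We say that spaces of covectors $V_1,\dots,V_\ell$ are \emph{generic}
if any three or fewer of them are linearly independent, and
\begin{equation}\label{eq:generic}
S_j\in\Sym^2V_j,\quad\sum_j\rank S_j\geq4
\qquad\Longrightarrow\qquad
\rank\sum_jS_j\geq4.
\end{equation}
In this case the spaces $\Sym^2V_j$ are linearly independent. Indeed,
if $\sum S_j=0$, then at most three terms are nonzero, and these come
from independent spaces $V_j$.

\begin{lemma}\label{lem:generic}
Let $m\geq100p^2$ and $\ell\leq8m$. Then all $\ell$-tuples of
$p$-dimensional spaces of covectors on $\CC^m$, outside a proper
algebraic subset of the product of Grassmannians, are generic.
\end{lemma}

\begin{proof}
The first condition holds off a proper algebraic set, since
$3p\leq m$. Suppose that \eqref{eq:generic} fails. Write each $S_j$ as
a sum of squares of $\rank S_j$ independent elements of $V_j$. These
elements form the columns of an $m\times r$ matrix $B$, where
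$4\leq r\leq p\ell$ and $\rank BB^{\mathrm T}\leq3$. For a given $B$,
the tuples $(V_j)$ which contain the corresponding columns have
codimension $r(m-p)$. So it suffices to show that the set of matrices
with $\rank BB^{\mathrm T}\leq3$ has codimension greater than $pr$.

Consider those of rank $e$. The condition says that the standard
bilinear form of $\CC^r$ has rank at most $3$ on the row space of $B$.
The radical of the row space lies in its orthogonal complement. So
$e-3\leq r-e$, and $r-e\geq(r-3)/2\geq r/8$. If $e\leq m/2$, then the
matrices of rank $e$ already have codimension
$$
(m-e)(r-e)\geq mr/16>pr.
$$
Now suppose that $e>m/2$. The Gram matrix map is a submersion on the
$e$-frames of $\CC^r$, and symmetric $e\times e$ matrices of rank at
most $3$ have codimension $(e-2)(e-3)/2$. So the admissible row spaces
have the same codimension, which exceeds
$m^2/10>8mp^2\geq pr$.
\end{proof}

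For the rest of the paper we fix
$$
d\coloneqq10^4,
\qquad
s\coloneqq d-1,
\qquad
p\coloneqq3d+2.
$$
Note that $100p^2<10^{11}$. All constants may depend on $d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential Sums}\label{sec:sums}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we construct the exponents $G_j$. Write points of
$\CC^d$ as $x=(\zeta,z)\in\CC\times\CC^s$. Given finitely many entire
functions $G_j$ on $\CC^d$, set
$$
\Phi\coloneqq\max_j\re G_j,
\qquad
I_\rho(x)\coloneqq\big\{j:\re G_j(x)\geq\Phi(x)-\rho\big\}.
$$

\begin{proposition}\label{prop:exponents}
Let $R,\Lambda\geq1$, and $K\coloneqq\{|\zeta|\leq R,\ |z|\leq R\}$.
There are finitely many entire functions $G_j$, two-dimensional spaces
of covectors $V_j$, and $\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] $G_j'\in V_j\setminus\{0\}$ and $G_j''\in\Sym^2V_j$
everywhere.
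\item[(b)] For $x\in K$, we have $|I_\delta(x)|\leq2d+1$, and the
spaces $V_j$, $j\in I_\delta(x)$, are generic.
\item[(c)] If $x\in K$, $i\in I\subset I_\delta(x)$, and
$|I|\leq d/2$, then there is a unit vector $e$, annihilated by
$G_i'(x)$ and by $V_j$ for all $j\in I\setminus\{i\}$, such that
$$
|G_i''(e,\partial_\zeta)|\geq\Lambda\Big(1+\sum_{j\in I}|G_j'|\Big)
\quad\text{at }x.
$$
\item[(d)] The minimum of $\Phi$ on $K\cap\{\re\zeta\geq1\}$ exceeds
its maximum on $K\cap\{\re\zeta\leq0\}$ by at least $\Lambda$.
\item[(e)] Let $Y(\rho)\subset\CC^s$ be the projection of
$\{x\in K:|I_\rho(x)|>d/2\}$. Then the $\rho$-neighborhood of
$Y(\rho)$ has volume $O(\rho^{d/2-2})$ as $\rho\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build an infinite family which is independent of $R$ and
$\Lambda$, and then rescale it. For $b\in\R^s$, put
$$
\lambda_b\coloneqq\zeta+2b\cdot z-|b|^2,
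\qquad
\psi\coloneqq\re\zeta+|\re z|^2.
$$
Thus $\re\lambda_b=\psi-|\re z-b|^2$. For each index
$j=(t,\gamma,\omega)\in\Z\times\Z^s\times\{\pm1,\pm\sqrt{-1}\}$, take
points $b_j,\tilde b_j\in\R^s$ within distance $1$ of $\gamma$, and a
number $c_j\in[1,2]$, to be specified below. Define
$$
G_j\coloneqq g_j+\tilde g_j-c_je^t,
\qquad
g_j\coloneqq\omega\,e^{(\lambda_{b_j}+t)/2},
\qquad
\tilde g_j\coloneqq e^{(\lambda_{\tilde b_j}+3t)/4},
$$
and let $V_j$ be spanned by $\lambda_{b_j}'$ and
$\lambda_{\tilde b_j}'$.

\smallskip\noindent\emph{The dominant terms.}
With $\tau\coloneqq\psi-t$, we have
$$
e^{-\psi}\re G_j\leq
e^{-\tau/2-|\re z-b_j|^2/2}
+e^{-3\tau/4-|\re z-\tilde b_j|^2/4}-e^{-\tau}.
$$
If $\gamma$ is a lattice point nearest to $\re z$, and $\omega$ is
chosen to maximize $\re g_j$, then
$$
e^{-\psi}\re G_j\geq c\,e^{-\tau/2}-e^{-3\tau/4}-2e^{-\tau}
$$
for a constant $c>0$. We may choose $t$ so that $\tau$ lies in any
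prescribed interval of length $1$. It follows that there are constants
$c_0,C_0>0$, independent of $b_j,\tilde b_j,c_j$, such that
\begin{equation}\label{eq:Phi}
c_0e^\psi\leq\sup_j\re G_j\leq C_0e^\psi,
\end{equation}
and such that $\re G_j\leq c_0e^\psi/2$ unless
$|\psi-t|+|\re z-\gamma|\leq C_0$. When the last inequality holds, we
say that $j$ is \emph{near} the point $(\zeta,z)$. Then $|g_j|$ and
$|\tilde g_j|$ are comparable to $e^\psi$, with uniform constants.

\smallskip\noindent\emph{Choice of the parameters.}
Fix an integer $T>2C_0$, and define the \emph{class} of $j$ to be
$(t\bmod T,\gamma\bmod T,\omega)$. Distinct indices near the same
point have distinct classes. Let the offsets $b_j-\gamma$ and
$\tilde b_j-\gamma$ depend only on the class. For every set of at most
$2d+1$ indices with distinct classes, we require that the spaces $V_j$
be generic, and that any $d$ or fewer of the points $b_j,\tilde b_j$
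be affinely independent. The planes spanned by $\lambda_b'$ and
$\lambda_{\tilde b}'$ are Zariski dense in the Grassmannian. So, by
Lemma~\ref{lem:generic}, these requirements exclude only countably
many null sets of offsets. Fix admissible offsets. Then (a) holds.

Next, by Sard's theorem, choose the numbers $c_j$ so that, for every
finite set of indices $J=\{j_0,\dots,j_r\}$, zero is a regular value of
$$
\varphi_J\coloneqq\big(\re(G_{j_l}-G_{j_0})\big)_{l=1}^r
\colon\CC^d\to\R^r.
$$

\smallskip\noindent\emph{The mixed derivative.}
Let $I$ be a set of at most $d/2$ indices near a point $x$, and
$i\in I$. For $v=(v_0,v_1)\in\CC\times\CC^s$, the number
$\lambda_b'(v)=v_0+2b\cdot v_1$ is an affine function of $b$. By affine
independence, there is a vector $v$, annihilated by $V_j$ for
$j\in I\setminus\{i\}$, with
$$
\lambda_{b_i}'(v)=-e^{-\psi}\tilde g_i,
\qquad
\lambda_{\tilde b_i}'(v)=2e^{-\psi}g_i,
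$$
where all functions are evaluated at $x$. These values are bounded,
and only finitely many configurations $(b_j,\tilde b_j)_{j\in I}$
occur up to translation. So we may take $|v_1|\leq C$ and
$|v_0|\leq C(1+|z|)$, with a uniform constant $C$. Direct computation
gives
\begin{equation}\label{eq:mixed}
G_i'(v)=0,
\qquad
|G_i''(v,\partial_\zeta)|
=\tfrac18e^{-\psi}|g_i\tilde g_i|\geq e^\psi/C.
\end{equation}

\smallskip\noindent\emph{Rescaling.}
For $a\geq1$, pull everything back by the map
$$
(\zeta,z)\longmapsto\Big(a(\zeta+R),\frac{\sqrt a}{2R}\,z\Big),
$$
and keep the same notation. On $K$ we now have
$$
\psi=a\Big(\re\zeta+R+\frac{|\re z|^2}{4R^2}\Big)\geq0.
$$
Retain only the finitely many indices which are near some point of
$K$. Then \eqref{eq:Phi} still holds on $K$, which gives (d) for large
$a$. If $\delta<c_0/2$, then all members of $I_\delta(x)$ are near $x$.
In the new coordinates they satisfy $|G_j'|\leq Cae^\psi$. The vector
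$v$ has length at most $CR/\sqrt a$, and \eqref{eq:mixed} becomes
$|G_i''(v,\partial_\zeta)|\geq ae^\psi/C$. So (c) holds with
$e\coloneqq v/|v|$, provided that $a$ is large. Fix such an $a$.

If $J\subset I_\rho(x)$ and $x\in K$, then $|\varphi_J|=O(\rho)$
within distance $2\rho$ of $x$. When $|J|>2d+1$, the map $\varphi_J$
has no zeros. So (b) holds for small $\delta$. When $|J|=d/2+1$,
regularity shows that the bounded set where $|\varphi_J|=O(\rho)$ has
volume $O(\rho^{d/2})$. The union of these sets contains a
$\zeta$-disk of radius $\rho$ over each point of the
$\rho$-neighborhood of $Y(\rho)$. This gives (e).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gaussian Entire Functions}\label{sec:gaussian}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Property (c) is of no help over $Y(\rho)$. To handle that set, we
construct a function of $z$ alone. Given an entire function $P$ on
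$\CC^s$, a number $k$, and a covector field $\xi$, put
$$
P_1\coloneqq P'-kP\xi,
\qquad
P_2\coloneqq P''-k(\xi\otimes P'+P'\otimes\xi)+k^2P\xi^2.
$$
Where $P\neq0$, we then have
\begin{equation}\label{eq:logP}
(\log P)'=k\xi+\frac{P_1}{P},
\qquad
(\log P)''=\frac{P_2}{P}-\Big(\frac{P_1}{P}\Big)^2.
\end{equation}

\begin{proposition}\label{prop:gaussian}
Let $B\coloneqq\{|z|\leq R\}\subset\CC^s$, and let $X$ be a complex
algebraic cone of symmetric forms on $\CC^s$ with $\dim X\leq10s$. The
following holds for all sufficiently large $k$. Let $Y\subset B$ be a
compact set whose $k^{-1/10}$-neighborhood has volume at most
$k^{-s/25}$. Then there are an entire function $P$, a covector field
$\xi$, and a positive function $\sigma$ such that, on $B$,
\begin{gather}
|\xi|\leq R+1,
\qquad
|\log\sigma|\leq Lk,\label{eq:P0}\\
|P|\leq k^{1/400}\sigma,
\qquad
|P_1|\leq k^{0.6}\sigma,
\qquad
|P_2|\leq k^{1.2}\sigma,\label{eq:P1}\\
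|P|+|P_1|\geq k^{-6s}\sigma,\label{eq:P2}\\
\dist(P_2,X)\geq k^{0.9}\sigma,\label{eq:P3}
\end{gather}
where $L$ depends only on $R$. Furthermore,
\begin{equation}\label{eq:P4}
\dist(P_2,X)\geq k^{1+1/200}\sigma\quad\text{on }Y.
\end{equation}
\end{proposition}

The proof uses two known facts. First, for every nonempty bounded open
set $\Omega\subset\R^{2s}$, there is a $1$-Lipschitz convex function on
$\R^{2s}$ whose gradient pushes the uniform probability measure of
$\Omega$ to that of the unit ball $B_1$ \cite{brenier}. Its Alexandrov
Hessian has determinant $|B_1|/|\Omega|$ almost everywhere in $\Omega$
\cite{mccann}. Second, the part of a fixed complex algebraic cone of
dimension $D$ in the ball of radius $T\geq1$ about the origin is
covered by $O(T^{2D})$ unit balls \cite[Ch.~5]{yomdin-comte}.

\begin{proof}[Proof of Proposition~\ref{prop:gaussian}]
We may assume that $Y\neq\emptyset$. Constants in this proof are
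independent of $k$ and $Y$.

\smallskip\noindent\emph{The weight.}
Put $\rho\coloneqq k^{-1/10}$. Let $\eta_0$ be the convex function
above for the open $\rho$-neighborhood of $Y$, normalized by
$\eta_0(0)=0$. Mollify $\eta_0$ at scale $\rho$ and add $|z|^2/2$. The
resulting function $\eta$ satisfies
\begin{equation}\label{eq:eta}
|\nabla\eta|\leq1+|z|,
\qquad
\mathrm{Id}\leq\nabla^2\eta\leq Ck^{0.1}\,\mathrm{Id},
\qquad
|\nabla^3\eta|\leq Ck^{0.2}.
\end{equation}
The distributional Hessian of $\eta_0$ dominates its Alexandrov
Hessian, and $\det^{1/(2s)}$ is concave and monotone on positive
semidefinite matrices. Hence
\begin{equation}\label{eq:det}
\det\nabla^2\eta\geq c\,k^{s/25}\quad\text{on }Y.
\end{equation}

Set $\xi\coloneqq2\partial\eta$ and
$\ell_x(z)\coloneqq\eta(x)+\xi(x)\cdot(z-x)$, for $x,z\in\CC^s$. Thus
$\re\ell_x$ is the affine function tangent to $\eta$ at $x$. Define
$$
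P(z)\coloneqq\int_{|x|\leq R+1}e^{k\ell_x(z)}\,dW(x),
\qquad
\sigma(z)^2\coloneqq\int_{|x|\leq R+1}e^{2k\re\ell_x(z)}\,dx,
$$
where $W$ is complex white noise. Then $P$ is almost surely entire,
and $P(z)/\sigma(z)$ is a standard complex Gaussian variable. The
bounds \eqref{eq:P0} follow from \eqref{eq:eta}. We show that the
remaining ones hold with probability tending to $1$.

\smallskip\noindent\emph{Covariances.}
Fix $z\in B$, and put $\mathcal H\coloneqq\nabla^2\eta(z)$ and
$\Xi(x)\coloneqq k(\xi(x)-\xi(z))$. At $z$, the quantities $P,P_1,P_2$
are the integrals of $1,\Xi,\Xi^2$ against $e^{k\ell_x(z)}dW(x)$. So a
linear functional of $(P,P_1,P_2)/\sigma$ has variance
$\int|\phi(\Xi)|^2d\mu$. Here $\phi$ is the corresponding holomorphic
polynomial of degree at most $2$, and $\mu$ is the probability measure
on $\{|x|\leq R+1\}$ with density proportional to
$$
\exp\big(-2k(\eta(z)-\re\ell_x(z))\big)\leq\exp\big(-k|x-z|^2\big).
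$$
On the ball $|x-z|\leq k^{-0.45}$, Taylor's formula and \eqref{eq:eta}
give
\begin{gather*}
2k\big(\eta(z)-\re\ell_x(z)\big)
=k\mathcal H(x-z,x-z)+O(k^{-0.15}),\\
\Xi=k\mathcal H(x-z)+O(k^{0.3}),
\end{gather*}
where we identify $\xi$ with $\nabla\eta$. The complement of this ball
has mass $O(\exp(-ck^{0.1}))$, both for $\mu$ and for the approximating
Gaussian measure. Let $\Xi_0$ be a centered real Gaussian vector with
covariance $k\mathcal H/2$. Its moments are those of a variable of size
$O(k^{0.55})$. So, up to a factor $1+o(1)$, replacing $\Xi$ by $\Xi_0$
changes the $L^2$ norm of a polynomial with bounded coefficients by
$O(k^{0.3})$ times the size of its linear part, and $O(k^{0.85})$
times the size of its quadratic part.

It follows that $P_1/\sigma$ and $P_2/\sigma$ have standard deviations
$O(k^{0.55})$ and $O(k^{1.1})$, and that the covariance of
$(P,P_1)/\sigma$ is bounded below by a positive constant. Next, let $T$
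be a complex quadratic form, and $U$ be the real symmetric matrix of
$\re T$. Since $\mathcal H\geq\mathrm{Id}$,
$$
\mathbf E\,|T(\Xi_0)|^2
\geq\operatorname{Var}\big(\re T(\Xi_0)\big)
=\frac{k^2}{2}\tr(\mathcal HU\mathcal HU)
\geq\frac{k^2}{2}\tr(\mathcal HU^2).
$$
This is at least $ck^2|T|^2$, so the same bound holds for $\Xi$ with a
smaller constant. The matrix $U^2$ commutes with the complex structure
$J$. So in the last trace we may replace $\mathcal H$ by the Hermitian
form $(\mathcal H+J^{\mathrm T}\mathcal HJ)/2$. Let
$h_1,\dots,h_s\geq1$ be its eigenvalues. In a unitary eigenbasis the
trace equals $\sum_{i,j}(h_i+h_j)|T_{ij}|^2$. Concavity of
$\log\det$ gives $\prod h_i^2\geq\det\mathcal H$.

Put $N\coloneqq s(s+1)/2=5000s$. We conclude that the covariance of
$P_2/\sigma\in\CC^N$ has determinant at least
$$
c\,k^{2N}\prod_{i\leq j}\sqrt{h_ih_j}
\geq c\,k^{2N}(\det\mathcal H)^{(s+1)/4}.
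$$
So the probability density of $P_2/\sigma$ is $O(k^{-2N})$ for
$z\in B$. By \eqref{eq:det}, it is $O(k^{-2N-N/50})$ for $z\in Y$.

\smallskip\noindent\emph{Uniform bounds.}
On bounded sets, $\log\sigma$ is $Ck$-Lipschitz. The submean inequality
on balls of radius $1/k$ therefore gives
$$
\mathbf E\sup_{|z|\leq R+1}|P/\sigma|^l\leq C_lk^{2s}
$$
for every $l\geq1$. Taking $l>800s$, we find that
$|P|\leq k^{1/400}\sigma$ on this ball with probability tending to
$1$. In that event, Cauchy's estimates show that $(P,P_1,P_2)/\sigma$
is $k^4$-Lipschitz on $B$. So it suffices to check the remaining parts
of \eqref{eq:P1}, as well as \eqref{eq:P3} and \eqref{eq:P4}, with a
factor $2$ to spare, on $k^{-5}$-nets of $B$ and $Y$. These nets have
$O(k^{10s})$ points.

At each net point the upper bounds for $P_1$ and $P_2$ fail with
probability $O(\exp(-ck^{0.1}))$. Cover the part of $X$ of norm at most
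$k^{1.2}$ by $O(k^{24s})$ unit balls. The probability that $P_2/\sigma$
lies within $3k^{0.9}$ of a given center is $O(k^{-N/5})$. At a point
of $Y$, the probability that it lies within $3k^{1+1/200}$ of a given
center is $O(k^{-N/100})$. Since $N/100=50s$, the sum of all these
probabilities is $O(k^{10s+24s-50s})$, which tends to $0$.

For \eqref{eq:P2}, put $\varepsilon\coloneqq k^{-6s}$ and use an
$\varepsilon k^{-5}$-net of $B$. It has $O(\varepsilon^{-2s}k^{10s})$
points. At each of them, $|P|+|P_1|\leq2\varepsilon\sigma$ with
probability $O(\varepsilon^{2s+2})$. The sum is $O(k^{-2s})$, which
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction on Compact Sets}\label{sec:compact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now combine the last two propositions. Write points of $\CC^p$ as
$$
(\zeta,z,w,y)\in\CC\times\CC^s\times\CC\times\CC^{2d+1},
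$$
and put $x\coloneqq(\zeta,z)$ as before.

\begin{proposition}\label{prop:block}
For all $R,\Lambda\geq1$ there is an entire function $f$ on $\CC^p$
such that, on the closed ball of radius $R$ about the origin,
\begin{enumerate}
\item[(i)] $|f'\wedge f''|\geq\Lambda|f'|^2$;
\item[(ii)] $|f|+|f'|+|f''|\leq1/\Lambda$ where $\re\zeta\leq0$;
\item[(iii)] $|f''|\geq\Lambda$ where $\re\zeta\geq1$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{The product}
Apply Proposition~\ref{prop:exponents} with $R$ and a large number
$\Lambda_1$, which will depend only on $R$ and $\Lambda$. Let $X$ be
the Zariski closure of the set of forms
$$
T+\sum_{j\in I}S_j\big|_{\CC^s},
\qquad
\rank T\leq3,\quad S_j\in\Sym^2V_j,\quad|I|\leq2d+1,
$$
on $\CC^s$. This is a cone of dimension at most
$3s+3(2d+1)\leq10s$. Put $\rho\coloneqq k^{-1/10}$ and
$Y\coloneqq Y(\rho)$. Since $d/2-2>2s/5$, property (e) shows that
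Proposition~\ref{prop:gaussian} applies for large $k$. Let
$P,\xi,\sigma$ be as in that proposition. Choose linear forms
$\theta_j$ on $\CC^{2d+1}$, independent of $k$, so that any $2d+1$ or
fewer of them are linearly independent. Set
$$
Q_j\coloneqq e^{kG_j(x)+\theta_j(y)},
\qquad
Q\coloneqq\sum_jQ_j,
\qquad
f\coloneqq e^{kw}P(z)\,Q(x,y).
$$
We show that a constant multiple of $f$ has the required properties
when $k$ is large. Constants $c,C$ may depend on $G_j$ and $\theta_j$,
but not on $k$ or on the point considered.

At a point of the ball, put $I\coloneqq I_\rho(x)$, and let $i$
maximize $|Q_j|$. For large $k$ we have $i\in I\subset I_\delta(x)$,
and
\begin{equation}\label{eq:inactive}
|Q_j|\leq C\exp(-k^{0.9})\,|Q_i|\quad\text{for }j\notin I.
\end{equation}

\subsection{The curvature estimate}
By continuity, it suffices to prove (i) where $PQ\neq0$. Let
$\Gamma\coloneqq\log f$ locally. Then
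$$
\kappa\coloneqq\frac{|f'\wedge f''|}{|f'|^2}
=\frac{|\Gamma'\wedge\Gamma''|}{|\Gamma'|^2}.
$$
Let $D$ denote differentiation in $x$, and set
$$
S\coloneqq D^2\Gamma,
\quad
\alpha\coloneqq\frac{DQ}{Q},
\quad
\beta\coloneqq\frac{P_1}{P},
\quad
q\coloneqq\frac{|Q_i|}{|Q|},
\quad
t\coloneqq\frac{\sigma}{|P|}.
$$
Then $q\geq1/(2d+2)$ and $t\geq k^{-1/400}$. By \eqref{eq:logP} and
\eqref{eq:P1},
\begin{equation}\label{eq:S}
S=\frac{D^2Q}{Q}-\alpha^2+\frac{P_2}{P}-\beta^2,
\qquad
|\Gamma'|\leq C\big(kq+k^{0.6}t\big).
\end{equation}
By \eqref{eq:inactive}, up to errors of size $O(q\exp(-k^{0.8}))$,
\begin{equation}\label{eq:Q}
\alpha=k\sum_{j\in I}\frac{Q_j}{Q}\,G_j',
\qquad
\frac{D^2Q}{Q}=\sum_{j\in I}\frac{Q_j}{Q}
\big(k^2(G_j')^2+kG_j''\big).
\end{equation}

We need three lower bounds for $\kappa$. For a unit vector
$e\in\CC^d$, the vector $e-k^{-1}\Gamma'(e)\partial_w$ lies in
$\ker\Gamma'$. Since $\Gamma''(\partial_w,\cdot)=0$, \eqref{eq:wedge}
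gives
\begin{equation}\label{eq:kappa1}
\kappa\geq\frac{|S(e,\cdot)|}{(1+|\Gamma'(e)|/k)\,|\Gamma'|}.
\end{equation}
Note that $|\Gamma'|\geq k$. Maximizing $|S(e,\cdot)|$, first over all
$e$ and then over $e\in\ker\Gamma'$, we obtain
\begin{equation}\label{eq:kappa2}
\kappa\geq\frac{ck|S|}{|\Gamma'|^2},
\qquad\qquad
\kappa\geq\frac{\sv_2(S)}{|\Gamma'|}.
\end{equation}

Next, suppose that $\sum_{j\in I}a_jG_j'=0$, where $I\subset
I_\delta(x)$ and $\max|a_j|=1$. By (a) and (b), at least four of the
$a_j$ are nonzero. So $\sum a_j(G_j')^2$ has rank at least $4$, by
\eqref{eq:generic}. Hence, by compactness,
$$
\Big|\sum_{j\in I}a_jG_j'\Big|
+\sv_4\Big(\sum_{j\in I}a_j(G_j')^2\Big)\geq c
$$
for all $x\in K$, $I\subset I_\delta(x)$, and $\max|a_j|=1$. Taking
$a_j\coloneqq Q_j/Q_i$ in \eqref{eq:Q}, we find $c_1>0$ such that, for
large $k$,
\begin{equation}\label{eq:alternative}
|\alpha|\geq c_1kq
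\qquad\text{or}\qquad
\sv_4(D^2Q/Q)\geq c_1k^2q.
\end{equation}
There are now three cases, which involve a large constant $C_1$.

\smallskip\noindent\emph{Case 1: $q\geq C_1(1+k^{-0.4}t)$.}
Here $|\Gamma'|\leq Ckq$, $|\beta|\leq kq/C_1$, and
$|P_2/P|\leq k^{1.6}q$. Under the first alternative in
\eqref{eq:alternative},
$$
|S|\geq|\alpha|^2-|\beta|^2-Ck^2q\geq\tfrac12c_1^2k^2q^2,
$$
provided that $C_1$ is large enough. We fix $C_1$ accordingly. Under
the second alternative,
$$
\sv_2(S)\geq\sv_4(S+\alpha^2+\beta^2)\geq c_1k^2q-k^{1.6}q.
$$
In both situations \eqref{eq:kappa2} gives $\kappa\geq ck$.

\smallskip\noindent\emph{Case 2: $q<C_1(1+k^{-0.4}t)$, and either
$t\geq k^{0.2}$ or $z\in Y$.}
Here $|\Gamma'|\leq C(k+k^{0.6}t)$. By Takagi's factorization, the
restriction of $S$ to $\CC^s$ lies within $\sqrt s\,\sv_2(S)$ of a
symmetric form of rank at most $1$. So \eqref{eq:S}, \eqref{eq:Q}, and
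the definition of $X$ give
$$
\frac{\dist(P_2,X)}{|P|}
\leq\sqrt s\,\sv_2(S)+C(1+t)\exp(-k^{0.8}).
$$
Since $t\geq k^{-1/400}$, the last term is $o(t)$. If $t\geq k^{0.2}$,
then \eqref{eq:P3} and \eqref{eq:kappa2} yield
$$
\kappa\geq\frac{ck^{0.9}t}{k+k^{0.6}t}\geq ck^{0.1}.
$$
If $z\in Y$, we use \eqref{eq:P4} instead to obtain
$$
\kappa\geq\frac{ck^{1+1/200}t}{k+k^{0.6}t}\geq ck^{1/400}.
$$

\smallskip\noindent\emph{Case 3: $q<C_1(1+k^{-0.4}t)$, $t<k^{0.2}$,
and $z\notin Y$.}
Here $q\leq2C_1$, $|\beta|\leq k^{0.8}$, and $|I|\leq d/2$. Let $e$ be
the vector given by (c). In \eqref{eq:Q} it annihilates every term
except the one with $G_i''$. Furthermore, $P$ does not depend on
$\zeta$. Hence $\alpha(e)=O(\exp(-k^{0.8}))$, and
$$
|S(e,\partial_\zeta)|=kq\,|G_i''(e,\partial_\zeta)|+o(1)
\geq\frac{\Lambda_1}{2}\,kq\Big(1+\sum_{j\in I}|G_j'|\Big).
$$
The $y$-derivatives of $\Gamma$ are bounded. So, by \eqref{eq:logP} and
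\eqref{eq:P0}, for large $k$ we have
$$
|\Gamma'(e)|\leq(R+2)k,
\qquad
|\Gamma'|\leq kq\sum_{j\in I}|G_j'|+(R+3)k.
$$
Since $q\geq1/(2d+2)$, \eqref{eq:kappa1} gives
$$
\kappa\geq\frac{\Lambda_1}{2(2d+2)(R+3)^2}.
$$

Thus (i) holds for all large $k$, provided that
$\Lambda_1\geq2(2d+2)(R+3)^2\Lambda$.

\subsection{The size estimates}
By \eqref{eq:P0} and \eqref{eq:P1}, for large $k$,
\begin{equation}\label{eq:upper}
|f|+|f'|+|f''|\leq e^{k(\Phi+L+R+1)}.
\end{equation}
For a lower bound, fix any point of the ball. Choose
$v\in\CC^{2d+1}$ with $\theta_i(v)=1$ and $\theta_j(v)=0$ for
$j\in I\setminus\{i\}$. Finitely many such vectors suffice for all $i$
and $I$, so $|v|\leq C$. By \eqref{eq:inactive}, at this point
$$
|\partial_vQ|\geq|Q_i|/2,
\qquad
|D\partial_vQ|\leq Ck|Q_i|.
$$
Using the identity $\partial_vf=e^{kw}P\,\partial_vQ$ and its
derivative in $z$, we obtain
$$
|e^{kw}Q_i|\big(|P|+|P_1|\big)\leq Ck\big(|f'|+|f''|\big).
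$$
Also $|f'|\leq|f''|$, by (i) and \eqref{eq:wedge-dist}. So
\eqref{eq:P2} gives, for large $k$,
\begin{equation}\label{eq:lower}
|f''|\geq e^{k(\Phi-L-R-1)}.
\end{equation}

Since $L$ depends only on $R$, we may require that
$\Lambda_1\geq2(L+R+1)+1$. By (d), the lower bound \eqref{eq:lower} on
$\{\re\zeta\geq1\}$ then exceeds the upper bound \eqref{eq:upper} on
$\{\re\zeta\leq0\}$ by a factor of at least $e^k$. So a constant
multiple of $f$ satisfies (ii) and (iii). This normalization does not
affect (i), and Proposition~\ref{prop:block} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entire Graphs}\label{sec:entire}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function in Theorem~\ref{thm:holomorphic} will be a series whose
terms come from Proposition~\ref{prop:block}. At each point, the last
term with a large Hessian controls the curvature. The terms which
follow it have small gradients, and their Hessians are either small or
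lie in complementary subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:holomorphic}]
For every $x\in\CC^m$, one of the $4m$ linear forms $\pm x_l$,
$\pm\sqrt{-1}\,x_l$ has real part at least $|x|/\sqrt{2m}$. Take two
copies of this family, and put $\mu\coloneqq2\sqrt{2m}$. By
Lemma~\ref{lem:generic}, after a small perturbation we obtain generic
$p$-dimensional spaces of covectors $U_1,\dots,U_{8m}$, and unit forms
$\zeta_j\in U_j$, such that
\begin{equation}\label{eq:cover}
\max_{j\leq4m}\re\zeta_j(x)\geq\frac{|x|}{\mu},
\qquad
\max_{j>4m}\re\zeta_j(x)\geq\frac{|x|}{\mu}.
\end{equation}
The spaces $\Sym^2U_j$ are linearly independent. So there is $c>0$
such that $|S+T|\geq c|S|$ for all $S\in\Sym^2U_j$ and
$T\in\sum_{i\neq j}\Sym^2U_i$. If $\alpha\in U_j$, we may apply this to
$S-\lambda\alpha^2$ for every $\lambda\in\CC$. By
\eqref{eq:wedge-dist}, it follows that
\begin{equation}\label{eq:no-cancel}
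E(\alpha,S+T)\geq c_*E(\alpha,S),
\qquad c_*\coloneqq c/\sqrt2.
\end{equation}

Extend $U_\nu$ and $\zeta_\nu$ to all $\nu\geq1$ with period $8m$. For
$t\geq0$, let \emph{stage} $t$ consist of the indices
$4mt<\nu\leq4m(t+1)$. Set
$$
r_0\coloneqq-1,
\qquad
r_{t+1}\coloneqq\mu(r_t+1),
\qquad
B_t\coloneqq\{|x|\leq r_{t+2}\}.
$$
Thus $r_1=0$ and $r_t\nearrow\infty$. We define entire functions
$f_\nu$ on $\CC^m$ by induction. Suppose that $\nu$ is in stage $t$, and
let $F_{\nu-1}\coloneqq\sum_{j<\nu}f_j$. Put
$$
b_\nu\coloneqq1+\max_{B_t}\big(|F_{\nu-1}'|+|F_{\nu-1}''|\big),
$$
and choose $M_\nu\geq1$ so that
\begin{equation}\label{eq:M}
\frac{c_*M_\nu}{2(1+b_\nu)^3}-b_\nu\geq\max_{B_t}\sqrt h.
\end{equation}
Complete $\zeta_\nu$ to an orthonormal basis of $U_\nu$, which defines a
projection $\CC^m\to\CC^p$. Take a function from
Proposition~\ref{prop:block}, with $R\coloneqq r_{t+2}+|r_t|$ and
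$\Lambda\coloneqq2^\nu M_\nu$. Translate it by $r_t$ in the first
variable, and compose it with this projection. The resulting function
$f_\nu$ has $f_\nu'\in U_\nu$ and $f_\nu''\in\Sym^2U_\nu$. On $B_t$ it
satisfies
\begin{align}
|f_\nu'\wedge f_\nu''|&\geq2^\nu M_\nu|f_\nu'|^2,\label{eq:f1}\\
|f_\nu|+|f_\nu'|+|f_\nu''|&\leq2^{-\nu}
&&\text{where }\re\zeta_\nu\leq r_t,\label{eq:f2}\\
|f_\nu''|&\geq M_\nu
&&\text{where }\re\zeta_\nu\geq r_t+1.\label{eq:f3}
\end{align}
By \eqref{eq:f2}, the series $F\coloneqq\sum f_\nu$ converges locally
uniformly to an entire function.

Fix $x\in\CC^m$, and choose $t\geq0$ with $r_{t+1}\leq|x|\leq r_{t+2}$.
By \eqref{eq:cover} and \eqref{eq:f3}, some index $\nu$ in stage $t$
satisfies $|f_\nu''(x)|\geq M_\nu$. Let $\nu$ be the largest index with
this property in stages $t$ and $t+1$. By \eqref{eq:f1} and
Lemma~\ref{lem:E},
$$
E(f_\nu',f_\nu'')\geq M_\nu/2\quad\text{at }x.
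$$
If $j>\nu$ is in one of these two stages, then $U_j\neq U_\nu$ and
$|f_j''(x)|<M_j$. So $|f_j'(x)|\leq2^{-j}$, by \eqref{eq:f1} and
\eqref{eq:wedge-dist}. If $j$ is in a later stage, then \eqref{eq:f2}
applies to $f_j$ at $x$, since $|x|\leq r_{t+2}$. Therefore, at $x$,
$$
F'=f_\nu'+\beta,
\qquad
F''=f_\nu''+T+T_0,
$$
where $|\beta|,|T_0|\leq b_\nu$, and $T$ lies in the sum of the spaces
$\Sym^2U_j$ other than $\Sym^2U_\nu$. Now Lemma~\ref{lem:E},
\eqref{eq:no-cancel}, and \eqref{eq:M} give
$$
E(F',F'')
\geq\frac{E(f_\nu',f_\nu''+T)}{(1+b_\nu)^3}-b_\nu
\geq\frac{c_*M_\nu}{2(1+b_\nu)^3}-b_\nu
\geq\sqrt{h(x)}.
$$
By Lemma~\ref{lem:scal}, the graph of $\re F$ satisfies $\Scal\leq-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:holomorphic} with $m\coloneqq\lfloor n/2\rfloor$
and $h\equiv1$. If $n$ is even, take the function $\re F$. If $n$ is
odd, extend it to $\CC^m\times\R$ so that it is independent of the last
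variable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Notes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{note}
Since $|A|^2\geq-\Scal$, the graphs in Theorem~\ref{thm:holomorphic}
satisfy $|A|^2\geq h$. So an entire graph of negative scalar curvature
may have $|A|\to\infty$ at infinity. Chern's theorem still gives
$\inf|H|=0$ on these graphs, while Fontenele's theorem shows that
$\sup|H|=\infty$. The hypothesis on $H$ in the latter result therefore
cannot be dropped.
\end{note}

\begin{note}
Large dimensions are used at two points. In
Proposition~\ref{prop:gaussian}, the space of Hessians has dimension of
order $s^2$. This outweighs both the dimension of the cone $X$ and the
number of variables, which are of order $s$. In
Lemma~\ref{lem:generic}, the same disparity separates the Hessians of
different summands. Smaller dimensions might be reached by replacing
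the union bound in Section~\ref{sec:gaussian} with a local argument, as
in \cite{donaldson,auroux}. We do not know the least $n$ for which
\eqref{eq:heinz} fails, or whether it holds for $n=3$.
\end{note}

\end{document}
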